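\documentclass[a4paper,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{url}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\inv}{^{-1}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\length}{\operatorname{length}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Lipschitz Normal Embedding of Rank Strata]{A Short Proof that Rank Strata are Lipschitz Normally Embedded}
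\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of a Euclidean space is Lipschitz normally embedded when distances measured inside it exceed Euclidean distances by at most a fixed factor. Kerner, Pedersen and Ruas proved this, with the factor $2\sqrt2$, for the closures and the connected components of the rank strata of general, symmetric and skew-symmetric matrices, real or complex. We give one short argument for all these sets. It also lowers the factor to $\sqrt2$, which is the smallest one valid for the whole family.
\end{abstract}

\maketitle

\section{Introduction}

There are two ways to measure the distance between points $x,y$ of a subset $Y$ of a Euclidean space. The \emph{outer distance} is $d_{out}(x,y)=\norm{x-y}$, and the \emph{inner distance} is
\[
d_{in}^Y(x,y)=\inf\{\length(\gamma)\mid \gamma \text{ is a rectifiable path in $Y$ from $x$ to $y$}\}\in[0,\infty].
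\]
Always $d_{out}\le d_{in}^Y$. If also $d_{in}^Y\le K d_{out}$ for a constant $K$, then $Y$ is called \emph{Lipschitz normally embedded}. The notion was studied by Birbrair and Mostowski \cite{BM}, and \cite{FP} surveys its role in singularity theory.

For sets of matrices the subject began with a question of Shachar on MathOverflow (\url{http://mathoverflow.net/questions/222162}) about the group $\Gl_n^+(\R)$. Katz, Katz, Kerner and Liokumovich \cite{KKKL} showed that this group is Lipschitz normally embedded, with a constant depending on $n$, by induction over the rank stratification. Pedersen and Ruas \cite{PR} treated the matrices of bounded rank by linear algebra. The general result is due to Kerner, Pedersen and Ruas \cite[Theorems 4.1 and 4.3]{KPR}. Let $X_r$ be the set of general, symmetric or skew-symmetric matrices of rank $r$, over $\R$ or $\C$. Then $K=2\sqrt2$ works for $\overline{X_r}$ and for each connected component of $X_r$.

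For $\overline{X_r}$ their proof is a short explicit computation. The difficulty lies in the components of $X_r$, where a path must avoid all matrices of smaller rank. They reduce to invertible matrices, cut a segment where it leaves the component, reroute it along the boundary, and push it back inside. This takes generic perturbations and four separate constructions, one over $\C$ and three over $\R$. The real symmetric case needs a further iteration on the size of the matrices.

In this article we prove both statements together, with $K=\sqrt2$, and without any of these constructions. We move the \emph{two} given matrices towards each other by the action of a connected group, so that neither can leave its component. A Pythagorean inequality (Lemma \ref{secant}) shows that the distance they travel is at most $\sqrt2$ times the distance they gain. It only remains to join two matrices which are arbitrarily close to one point, and for this no constant has to be controlled. Unlike \cite{KPR}, we do not obtain an explicit path.

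Several ingredients come from earlier work. The minimization in Section \ref{prelim} is the device behind Ekeland's variational principle \cite{Eke}. Its hypothesis on secants is a global form of the intrinsic transversality which Drusvyatskiy, Ioffe and Lewis use to study alternating projections \cite[\S\S3--5]{DIL}. The orthogonal splitting in Lemma \ref{secant} occurs in \cite[Remark 4.2]{KPR}, where it gives $\sqrt2$ for $\overline{X_r}$ in the case of general matrices. The list of components is classical (compare \cite[\S3.2]{KPR}). Lemma \ref{join} is a form of \cite[Lemma 3.3]{KPR}. We prove it by a block factorization and by shrinking a path in a cone, as in \cite{KKKL}. What is new here is the observation that a first order inequality at the two endpoints replaces all the global constructions. None of the cited results is assumed in the proof.

Section \ref{prelim} contains a criterion for sets invariant under a linear group action. In Section \ref{matrices} we check its two hypotheses for matrices. In Section \ref{main} we deduce the theorem and discuss the constant.

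\section{Preliminaries on invariant sets}\label{prelim}

Let a Lie group $G$ act linearly on a finite dimensional real Euclidean space $E$. For $x\in E$ let $T_x\subset E$ be the tangent space of the orbit of $x$. It consists of the velocities $\frac{d}{dt}\big|_{t=0}\,g_tx$, where $g_t$ runs over the one-parameter subgroups of $G$.

\begin{Proposition}\label{criterion}
Let $Y\subset E$ be $G$-invariant, not necessarily closed. Assume:
\begin{enumerate}[(a)]
\item For all $x,y\in E$, the orthogonal projections $u$ and $v$ of $x-y$ to $T_x$ and $T_y$ satisfy $\norm{x-y}^2\le\norm{u}^2+\norm{v}^2$.
\item If two sequences $x_k,y_k\in Y$ converge to the same point of $E$, then $d_{in}^Y(x_k,y_k)\to0$.
\end{enumerate}
Then $d_{in}^Y(a,b)\le\sqrt2\,\norm{a-b}$ for all $a,b\in Y$.
\end{Proposition}

\begin{proof}
Fix $K>\sqrt2$ and consider on $Y\times Y$ the function
\[
f(x,y)=d_{in}^Y(a,x)+K\norm{x-y}+d_{in}^Y(y,b).
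\]
Its infimum $\mu$ is at most $f(a,b)=K\norm{a-b}$. Take $(x_k,y_k)$ with $f(x_k,y_k)\to\mu$. This sequence is bounded because $d_{out}\le d_{in}^Y$, so we may assume that it converges to some $(x,y)\in E\times E$.

Suppose that $x\ne y$. Take $u,v$ as in (a), and one-parameter subgroups $g_t,h_t$ such that $g_tx$ and $h_ty$ have initial velocities $-u$ and $v$. For $t\ge0$ define a continuous function on $E\times E$ by
\[
\Delta_t(p,q)=\int_0^t\big(\norm{\dot g_sp}+\norm{\dot h_sq}\big)\,ds+K\norm{g_tp-h_tq}-K\norm{p-q}.
\]
Put $\rho=\sqrt{\norm u^2+\norm v^2}$. Then $\langle x-y,u+v\rangle=\rho^2$, and $\rho\ge\norm{x-y}>0$ by (a). Hence
\[
\frac{d}{dt}\Big|_{t=0}\Delta_t(x,y)=\norm u+\norm v-\frac{K\rho^2}{\norm{x-y}}\le(\sqrt2-K)\rho<0 .
\]
As $\Delta_0=0$, we can fix $t>0$ with $\Delta_t(x,y)<0$. The paths $s\mapsto g_sx_k$ and $s\mapsto h_sy_k$ lie in $Y$, so the triangle inequality gives
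\[
\mu\le f(g_tx_k,h_ty_k)\le f(x_k,y_k)+\Delta_t(x_k,y_k)\longrightarrow\mu+\Delta_t(x,y)<\mu ,
\]
a contradiction.

Thus $x=y$, and by (b)
\[
d_{in}^Y(a,b)\le f(x_k,y_k)+d_{in}^Y(x_k,y_k)\longrightarrow\mu\le K\norm{a-b}.
\]
Now let $K$ decrease to $\sqrt2$.
\end{proof}

\section{Geometry of the rank strata}\label{matrices}

From now on $\K$ is $\R$ or $\C$, and $X$ is $\Mat_{m\times n}(\K)$, $\Mat^{sym}_{n\times n}(\K)$ or $\Mat^{skew}_{n\times n}(\K)$. We call these the general, symmetric and skew \emph{kinds}. Matrices carry the real inner product $\langle A,B\rangle=\operatorname{Re}\trace(A\overline{B}{}^T)$. Let $X_r\subset X$ be the set of matrices of rank $r$. We consider only those $r$ for which $X_r\neq\varnothing$, and then $\overline{X_r}$ consists of the matrices in $X$ of rank at most $r$.

\subsection{The group action and its tangent spaces}\label{action}

For the general kind let $\widetilde G=\Gl_m(\K)\times\Gl_n(\K)$ act by $A\mapsto gAh^T$. For the other two kinds let $\widetilde G=\Gl_n(\K)$ act by $A\mapsto gAg^T$. Let $G$ be the identity component of $\widetilde G$. It is all of $\widetilde G$ over $\C$, and over $\R$ it is given by positivity of the determinants. The tangent spaces of the orbits are
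\[
T_A=\{\xi A+A\eta^T\}\subset X,
\]
where $\xi,\eta$ are arbitrary square matrices, with $\eta=\xi$ for the symmetric and skew kinds.

\begin{Lemma}\label{secant}
Let $A,B\in X$, and let $U$ and $V$ be the orthogonal projections of $D=A-B$ to $T_A$ and $T_B$. Then $\norm D^2\le\norm U^2+\norm V^2$.
\end{Lemma}

\begin{proof}
A matrix $N\in X$ orthogonal to $T_A$ is orthogonal to every $\xi A$ and to every $A\eta^T$. This is clear for the general kind, and for the other two it follows from $\langle N,A\xi^T\rangle=\langle N^T,\xi A^T\rangle=\langle N,\xi A\rangle$. The same applies to $B$.

Let $P$ be the orthogonal projector onto the column space of $A$. Then $D$ is the orthogonal sum of
\[
D_1=PD\qquad\text{and}\qquad D_2=(I-P)D=(P-I)B .
\]
Here $D_1$ has the form $A\eta^T$ and $D_2$ has the form $\xi B$, so $D-U\perp D_1$ and $D-V\perp D_2$. Hence $\norm{D_1}^2=\langle D,D_1\rangle=\langle U,D_1\rangle$, which gives $\norm{D_1}\le\norm U$. Likewise $\norm{D_2}\le\norm V$. Finally $\norm D^2=\norm{D_1}^2+\norm{D_2}^2$.
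\end{proof}

\subsection{The connected components}\label{components}

We recall some linear algebra. The \emph{type} of $A\in X$ is its rank together with, if $\K=\R$,
\begin{itemize}
\item the sign of $\det A$, for the general kind with $m=n$;
\item the signature of $A$, for the symmetric kind;
\item the sign of the Pfaffian $\Pf A$, for the skew kind with $n$ even.
\end{itemize}
The type is locally constant on $X_r$, hence constant on each component.

Conversely, \emph{matrices $A,B$ of the same type lie in one $G$-orbit}, and so are joined in $X$ by a piecewise smooth path of constant rank. Indeed, $\widetilde G$ brings both to the same normal form
\[
I_r\oplus0,\qquad I_p\oplus(-I_{r-p})\oplus0\qquad\text{or}\qquad J\oplus\dots\oplus J\oplus0,
\qquad J=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right].
\]
Over $\C$ this is the claim. Over $\R$, if $A,B$ are invertible and of the general or skew kind, write $B=gA$ or $B=gAg^T$ respectively. Then $\det g$ equals $\det B/\det A$ or $\Pf B/\Pf A$, and is positive. In every other real case the normal form is fixed by diagonal sign changes from each component of $\widetilde G$, so its $\widetilde G$-orbit is a single $G$-orbit.

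\subsection{Short paths near a point of the closure}

Let $Y$ be $\overline{X_r}$ or a connected component of $X_r$. In both cases, a path of constant rank in $X$ which meets $Y$ is contained in $Y$. In particular $Y$ is $G$-invariant.

\begin{Lemma}\label{join}
If $A_k,B_k\in Y$ converge to the same $C\in X$, then $d_{in}^Y(A_k,B_k)\to0$.
\end{Lemma}

\begin{proof}
An element of $\widetilde G$ permutes the sets $Y$ and changes lengths by a bounded factor. So we may assume that $C=C_1\oplus0$ with $C_1$ invertible (empty blocks are allowed).

For $M=\left[\begin{smallmatrix}M_1&M_2\\M_3&M_4\end{smallmatrix}\right]\in X$ near $C$, let $S(M)=M_4-M_3M_1\inv M_2$ be the Schur complement, and for $0\le t\le1$ put
\[
\gamma_M(t)=
\begin{bmatrix}I&0\\ tM_3M_1\inv&I\end{bmatrix}
\begin{bmatrix}(1-t)C_1+tM_1&0\\0&S(M)\end{bmatrix}
\begin{bmatrix}I&tM_1\inv M_2\\0&I\end{bmatrix}.
\]
This is a path of constant rank from $C_1\oplus S(M)$ to $M$. It lies in $X$, since for (skew-)symmetric $M$ the middle factor is (skew-)symmetric and the outer factors are transposes of each other. It is a polynomial in $t$ of degree at most $3$ whose coefficients are continuous in $M$, and $\gamma_C$ is constant. Thus $\length(\gamma_M)\to0$ and $S(M)\to0$ as $M\to C$. Applying this to $A_k$ and $B_k$, we see that it suffices to prove
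\begin{equation}\label{cone}
d_{in}^Y(C_1\oplus S,\,C_1\oplus S')\le\norm S+\norm{S'}
\qquad\text{whenever } C_1\oplus S,\ C_1\oplus S'\in Y.
\end{equation}

If $Y=\overline{X_r}$, take the two segments that meet at $C$. If $Y$ is a component of $X_r$, then $C_1\oplus S$ and $C_1\oplus S'$ have the same type. So do $S$ and $S'$, because under $\oplus$ ranks and signatures add, while determinants and Pfaffians multiply. By \S\ref{components} there is a rectifiable path $\sigma$ from $S$ to $S'$ through matrices of the same kind and rank. For $0<\epsilon<1$, go straight from $S$ to $\epsilon S$, follow $\epsilon\sigma$, and go straight from $\epsilon S'$ to $S'$. With the block $C_1$ added, this is a path of constant rank in $X$, hence a path in $Y$. Its length is at most $\norm S+\epsilon\length(\sigma)+\norm{S'}$, and $\epsilon\to0$ gives \eqref{cone}.
\end{proof}

\section{Lipschitz normality of the strata and their closures}\label{main}

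\begin{Theorem}\label{theorem}
Let $X$ be the space of $m\times n$ matrices, of symmetric $n\times n$ matrices or of skew-symmetric $n\times n$ matrices, over $\R$ or $\C$. Let $Y$ be $\overline{X_r}$ or a connected component of $X_r$. Then
\[
d_{out}(A,B)\le d_{in}^Y(A,B)\le\sqrt2\;d_{out}(A,B)\qquad\text{for all }A,B\in Y .
\]
\end{Theorem}

\begin{proof}
Apply Proposition \ref{criterion} to $E=X$ and the group $G$ of \S\ref{action}. Hypothesis (a) is Lemma \ref{secant}, and hypothesis (b) is Lemma \ref{join}.
\end{proof}

The next example shows that the theorem fails with any smaller constant.

\begin{Example}
Let $X=\Mat^{sym}_{n\times n}(\R)$ and $1\le r<n$, and put
\[
A=I_{r-1}\oplus\diag(1,0)\oplus0,\qquad B=I_{r-1}\oplus\diag(0,-1)\oplus0 .
\]
These matrices have rank $r$ and different signatures, so every path between them in $\overline{X_r}$ passes through a matrix $C$ of rank less than $r$. The kernel of $C$ contains a unit vector $w$ from the $r$-dimensional column space of $A$, whence $\norm{A-C}\ge\norm{Aw}=1$. In the same way $\norm{B-C}\ge1$. Therefore $d_{in}^{\overline{X_r}}(A,B)\ge2=\sqrt2\,\norm{A-B}$.
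\end{Example}

\begin{Remark}
An individual set $Y$ may admit a smaller constant. The singular complex symmetric $2\times2$ matrices form an isometric copy of the cone $x^2+y^2+z^2=0$ in $\C^3$. For this cone Fernandes and Sampaio \cite{FS} find the optimal constant $\sqrt2\sin\big(\pi/(2\sqrt2)\big)$.
\end{Remark}

\begin{Remark}
In \cite[\S5]{KPR} the constant $\sqrt2$ is obtained for singular triangular matrices, as a case of a separate result on unions of affine subspaces. This case can be seen directly. Let $A,B$ be upper triangular with $a_{ii}=0$ and $b_{jj}=0$, and let $C$ be $A$ with its $(j,j)$ entry replaced by $0$. The segments $[A,C]$ and $[C,B]$ consist of singular upper triangular matrices. They are orthogonal, so their total length is at most $\sqrt2\,\norm{A-B}$.
\end{Remark}

\end{document}
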